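\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Global double null coordinates and an exact Kruskal extension\\ for Kerr--Vaidya spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outgoing Kerr--Vaidya spacetime has smooth double null coordinates on its whole exterior and across its past event horizon, for every non-increasing subextremal mass function that is constant in the past. The spin, the rate of mass loss and the total mass lost need not be small. Such coordinates were recently computed numerically by Guo and Pang, with a horizon extension valid to leading adiabatic order. We show that each of the two null congruences obeys a convexity estimate in $\cos\theta$, which excludes caustics. The horizon is then a smooth null hypersurface, and it lies strictly outside $\Delta=0$ once any mass has been lost. The Kruskal-type coordinates are exactly null. If the mass loss stops, they also cover the future horizon and the sphere where the two horizons meet. If the mass falls below the spin parameter $a$, the coordinates persist in $r>3a$. By time reversal, the event horizon of a subextremal Kerr--Vaidya black hole that accretes until a finite time has no creases or caustics, however fast the accretion. An example shows that monotonicity of the mass cannot be dropped.
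\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Two null coordinates make the causal structure of a black hole explicit, and they are the natural setting for characteristic evolution. Locally they always exist. The difficulty is global: the generators of a null hypersurface tend to focus, and a null coordinate breaks down at the first caustic.

For the Kerr spacetime this difficulty was settled by Pretorius and Israel \cite{PI}. They showed that the asymptotically spherical light cones have no caustics for $r>0$, and they built Kruskal coordinates from them. Arga\~naraz and Moreschi \cite{AM} constructed double null coordinates in terms of a Carter-type function $K(r,\theta)$, and the absence of caustics has been extended to Kerr--(A)dS \cite{AlB}. These works rely on the separability of the null geodesic equations.

Separability is lost in the Kerr--Vaidya metric \cite{MT,CK}, where the mass depends on the retarded time $u$. The partial differential equation obeyed by its horizon has long been used in studies of Hawking radiation, with a smooth solution taken for granted \cite{WC}. It is also known that the surface $\Delta=0$ is in general not null \cite{DMST}. General theorems give smooth horizons for small perturbations of Kerr \cite{ChK}, or at sufficiently late times in spacetimes that approach Kerr \cite{Hintz}. They do not reach a large and rapid change of mass, and strongly dynamical horizons often do have creases and caustics \cite{GR}.

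In the spherical Vaidya spacetime, symmetry rules out caustics away from the centre. Its double null form was studied by Waugh and Lake \cite{WL}. Coudray and Nicolas \cite{CN} constructed the past horizon and a global second null coordinate for a decreasing mass, and showed that this horizon lies outside $r=2M(u)$.

The closest earlier work is that of Guo and Pang \cite{GP}. They observed that the two congruences of the Kerr--Vaidya spacetime need different Carter-type functions $K$ and $\tilde K$, derived a master equation for each, and integrated them numerically for a slow exponential mass loss. They also proposed a Kruskal-type extension across $\Delta=0$, regular to leading adiabatic order. Whether the master equations have global smooth solutions was not established there.

Here we prove that they do, and we replace the adiabatic extension by an exact one. Throughout, $a>0$ is constant and $M$ is a smooth function on $\mathbb R$ with
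\begin{equation}
M'\le0,\qquad M\ge0,\qquad M=M_0>a\quad\text{for }u\le0 .
\label{eq:hyp}
\end{equation}
We speak of \emph{case A} if $M>a$ for all $u$, and of \emph{case B} otherwise. The results are the following.
\begin{enumerate}
\item In case A the past event horizon $\mathcal H^-$ is a smooth null hypersurface $r=R_H(u,\theta)$, $u\in\mathbb R$. It satisfies $R_H\ge M+\sqrt{M^2-a^2}$, with strict inequality whenever $M(u)<M_0$.
\item In case A there are smooth null functions $U,V$ on a neighbourhood of $r\ge R_H$, such that $U\to u$ at future null infinity and $V$ is the Kruskal coordinate of Kerr for $u\le0$. With the two angles they form a chart, which maps $r\ge R_H$ onto $\mathbb R\times[0,\infty)\times S^2$ and $\mathcal H^-$ onto $V=0$.
\item If moreover $M$ is constant for large $u$, an exponential rescaling of $U$ and a change of azimuth extend this chart smoothly across the future horizon and its intersection with $\mathcal H^-$.
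\item In case B the smooth horizon and the chart exist for as long as $M(u)>a$. On the part $r>3a$ of the exterior, $U$ and $V$ remain smooth null coordinates for all $u$.
\item There are smooth non-monotone functions $M>a$, equal to $M_0$ outside a bounded interval, for which a generator of the initial Kerr horizon reaches a focal point.
\end{enumerate}
Constancy in the past only supplies initial data. For any smooth non-increasing $M\ge0$ with $M(u_0)>a$, the region $u\ge u_0$ is part of a spacetime obeying \eqref{eq:hyp} up to a shift of $u$. In this way the exponential model of Ref.~\cite{GP} falls under case B.

The proof applies standard Riccati and barrier arguments to two features of the metric. First, an ingoing null hypersurface written as $r=R(u,\theta)$ obeys an evolution equation in which $M$ is not differentiated, and for $M'\le0$ this evolution preserves convexity in $\cos\theta$. Second, the focusing equation of the outgoing congruence contains $M''$, but a change of variable removes it and leaves a term linear in $M'$ with a favourable sign.

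Section~\ref{sec:metric} fixes the notation. Section~\ref{sec:cong} proves the estimates for the two congruences and gives the non-monotone example. In Sec.~\ref{sec:global} the rays are assembled into global functions. Section~\ref{sec:dn} gives the double-null form of the metric and treats the two horizons, and Sec.~\ref{sec:concl} discusses what remains open. The longer computations are in the appendices.

\section{Kerr--Vaidya metric and the eikonal equation}\label{sec:metric}
The outgoing Kerr--Vaidya metric is
\begin{equation}
\dd s^2=-\Bigl(1-\frac{2Mr}{\rho^2}\Bigr)\dd u^2-2\,\dd u\,\dd r
-\frac{4Mar\sin^2\theta}{\rho^2}\dd u\,\dd\varphi+2a\sin^2\theta\,\dd r\,\dd\varphi
+\rho^2\dd\theta^2+\frac{\Sigma\sin^2\theta}{\rho^2}\dd\varphi^2,
\label{eq:metric}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=r^2-2M(u)r+a^2$ and $\Sigma=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. Its determinant is $-\rho^4\sin^2\theta$, and the null vector $\partial_r$ is future directed. The map $(u,\varphi)\to(-v,-\varphi)$ turns it into the ingoing metric, and mass loss into accretion.

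We choose units with $a=1$ and write
\begin{equation}
c=\cos\theta,\qquad x=1-c^2,\qquad w=r^2+1,\qquad m=-M'\ge0 .
\end{equation}
Coordinate subscripts denote partial derivatives. For an axisymmetric function $S$ the eikonal equation is
\begin{equation}
\rho^2g^{\mu\nu}S_\mu S_\nu=x\,(S_u^2+S_c^2)-2wS_uS_r+\Delta S_r^2=0 .
\label{eq:eik}
\end{equation}
A function that is smooth for $c\in[-1,1]$ is smooth on the sphere, so the axis needs no separate treatment. Our solutions are even in $c$, and all estimates are written for $0\le c\le1$. We call the level sets of a solution \emph{leaves} and its characteristics \emph{rays}.

We call a point \emph{admissible} if $\Delta\ge0$ and either $M>1$ and $r>1$, or $r\ge3$. At such a point
\begin{equation}
\Delta\le\min\Bigl\{w,\ \frac{w^2}{10},\ \frac{r^2w}{9},\ \frac{(r^2-1)^2}{4}\Bigr\},\qquad
\frac{r-M}{G_0}\le\frac{3r}{2w},\qquad G_0\equiv\sqrt{(r^2-1)^2-\Delta}>0 .
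\label{eq:adm}
\end{equation}
In the first alternative these follow from $\Delta\le(r-1)^2\le r^4/16$, $G_0\ge\frac{\sqrt3}{2}(r^2-1)$ and $w\le r(r+1)$. In the second they follow from $\Delta\le w$, $w\ge10$ and $G_0^2\ge w^2-5w\ge w^2/2$.

Two elementary facts will be used repeatedly. The first is the barrier principle: if $f'=\Phi(s,f)$, with $\Phi$ locally Lipschitz in $f$ and $\Phi(s,0)\ge0$, then $f\ge0$ is preserved. The second comes from the method of characteristics \cite{Evans}. Near a given ray, a leaf remains a smooth graph as long as the \emph{angular Jacobian}, the derivative of $c$ with respect to its initial value, is positive. The logarithmic derivative of this Jacobian along the ray is affine in the second $c$-derivative of the graph. Hence, on a compact regular segment of a ray, a bound on that second derivative excludes focal points.

\section{The two null congruences}\label{sec:cong}

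\subsection{The outgoing congruence}\label{sec:out}
We write the leaves of $U$ as $u=\Upsilon(r,c;U)$, and set $A=-\Upsilon_r$, $j=-\Upsilon_c$, $t=j^2$ and $n=j_c$. The outgoing branch of \eqref{eq:eik} is
\begin{equation}
x(1+t)-2wA+\Delta A^2=0,\qquad A=\frac{x(1+t)}{w+P},\qquad
P=w-\Delta A=\sqrt{w^2-x\Delta(1+t)} .
\label{eq:out}
\end{equation}
With $\xi=1/r$ this reads $\Upsilon_\xi=r^2A$. The right-hand side is smooth at $\xi=0$, where $\xi^2P=1$. The condition $\Upsilon=U$ at $\xi=0$ is therefore a regular Cauchy datum, and it gives $j=n=0$ there. We label the rays by $U$ and by their initial angle $c_\infty$, and follow them inward along
\begin{equation}
X=-P\,\partial_r+xj\,\partial_c .
\end{equation}
With $\nu=rmA^2\ge0$, Appendix~\ref{app:out} gives
\begin{equation}
Xj=c(1+t)+\nu j,\qquad XA=[2r-(r-M)A+\nu]A,\qquad Xu=x-wA,\qquad X\Upsilon_U=\nu\Upsilon_U .
\label{eq:outrays}
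\end{equation}
In particular $c\ge0$ and $j\ge0$ are preserved, and $\Upsilon_U\ge1$.

It is convenient to introduce
\begin{equation}
G=\frac{w+P}{1+t}-w,\qquad \delta=\frac{G}{w+G},\qquad \beta=(w+G)j,\qquad \omega=\frac wP .
\end{equation}
Equation \eqref{eq:out} then implies
\begin{equation}
A=\frac{x}{w+G},\quad Xu=x\delta,\quad PA=x(\delta+t),\quad \omega=\frac{1-\delta}{\delta+t},\quad
1-t=2\delta+\frac{\Delta A^2}{x},\quad G^2=w^2-x\Delta-\beta^2 .
\label{eq:ids}
\end{equation}
We now follow a ray for as long as it stays among admissible points.

{\it First derivatives.} Near infinity $P$ and $G$ are positive. While they remain so, \eqref{eq:ids} and \eqref{eq:adm} give
\begin{equation}
0<2\delta\le1-t,\qquad A\le\frac x2,\qquad 1\le\omega\le\frac{\sqrt5}{2}<\frac98 .
\label{eq:outbounds}
\end{equation}
From \eqref{eq:outrays} and $\beta=xj/A$ we obtain $X\beta=c(2G+\Delta A)-2r\beta+(r-M)A\beta$. On the axis the solution is $j=1/r$, $\beta=2r$. Off the axis $\beta/r\to2c_\infty<2$ at infinity. At a first point with $\beta=2r$ we would have $G\le r^2-1$, and the identity $2r(r-M)=r^2-1+\Delta$ would give
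\begin{equation}
X(\beta-2r)=2cG-2(r^2-1)+A\,[r^2-1-(1-c)\Delta]\le(r^2-1)\,[A-2(1-c)]<0 .
\end{equation}
This is impossible at a first zero. Hence $\beta\le2r$, and so $G\ge G_0>0$. Neither $P$ nor $G$ can reach zero, and \eqref{eq:outbounds} holds along the whole segment. Integrating $Xu=x\delta$ over $r>1$ shows that $u$ is non-decreasing along the ray and that
\begin{equation}
0\le u-U<\tfrac12 .
\label{eq:uU}
\end{equation}

{\it A lower bound on $j$.} Let $j_0=cr/(r^2+x)$, which also vanishes at $\xi=0$. When $j=j_0$, the inequalities $P\le w$ and $\nu\ge0$ give
\begin{equation}
X(j-j_0)\ge\frac{cx}{(r^2+x)^2}\Bigl[w+x-\frac{2c^2r^2}{r^2+x}\Bigr]\ge0 .
\end{equation}
By the barrier principle,
\begin{equation}
j\ge\frac{cr}{r^2+x}.
\label{eq:jlow}
\end{equation}

{\it The second derivative.} Differentiating \eqref{eq:out} twice in $c$ gives the focusing equation
\begin{equation}
Xn=1+t+4cjn-xn^2-\Delta A_c^2+\nu n+4rmjAA_c-rm'A^2t,\qquad PA_c=xjn-c(1+t)-\nu j .
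\label{eq:n}
\end{equation}
The terms quadratic in $n$ are non-positive, so $n$ is bounded above on compact segments. A lower bound cannot be read off directly, because $m'=-M''$ has no sign. We therefore pass to
\begin{equation}
y=n+q,\qquad q=\frac{\nu t}{x\delta}=\frac{rmxt}{G(w+G)} .
\end{equation}
The correction $q$ is smooth, and $y=0$ at $\xi=0$. In Appendix~\ref{app:out} we show that both $m'$ and $m^2$ cancel from the equation for $y$, which becomes
\begin{equation}
Xy=F+q\,\Theta,\qquad F=1+t+4cjy-xy^2-\frac{\Delta B^2}{P^2},\qquad B=xjy-c(1+t),
\label{eq:y}
\end{equation}
with
\begin{equation}
\Theta=xy\Bigl[\frac\delta t+2\omega+\frac{4\delta}{\delta+t}\Bigr]+\frac{2cj}{\delta}-2(1-t)\,\omega\,\frac cj
+\frac{2r(1-t)}{\delta}-\frac Pr-\frac{x(r-M)(1+\delta)}{G}.
\label{eq:Theta}
\end{equation}
The product $q\Theta$ is smooth, also at $\xi=0$. On the equator, where $j=0$, it equals $\nu y$.

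We compare $y$ with $y_0=r/w$. Appendix~\ref{app:ineq} uses \eqref{eq:adm}, \eqref{eq:outbounds} and \eqref{eq:jlow} to prove
\begin{equation}
F>Xy_0\quad\text{and}\quad q\,\Theta\ge0\qquad\text{when }y=y_0 .
\label{eq:key}
\end{equation}
The barrier principle gives $y\ge y_0$, whatever the size of $m$. Thus $n\ge y_0-q$ is bounded below. We conclude that \emph{an outgoing ray stays regular and has no focal point while it remains among admissible points}.

\subsection{The stationary past}\label{sec:kerr}
For constant mass $M_0$, let $r_0=M_0+\sqrt{M_0^2-1}$ and $\kappa_0=(r_0-M_0)/(r_0^2+1)$. All points with $r\ge r_0$ are admissible. By Sec.~\ref{sec:out}, the map $c_\infty\mapsto c$ is a diffeomorphism of $[-1,1]$ for $r\ge r_0$, and by compactness also for slightly smaller $r$. Hence $U=u-f(r,c)$, where $f$ is smooth in $(\xi,c)$ and $f=x\xi/2+O(\xi^2)$.

Let $\dd r_*/\dd r=w/\Delta$. The two roots of the quadratic in \eqref{eq:out} add up to $2w/\Delta$, so $u+2r_*+f$ also solves \eqref{eq:eik}. For $r>r_0$ we define
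\begin{equation}
V=\exp[\kappa_0(u+2r_*+f)] .
\label{eq:VKerr}
\end{equation}
This function is $r-r_0$ times a smooth positive factor, so it extends across $r_0$ with $V_r>0$. It is the Kruskal coordinate of Refs.~\cite{PI,AM}, and we take it as the definition of $V$ for $u\le0$.

\subsection{The ingoing congruence}\label{sec:in}
We write the leaves of $V$ as $r=R(u,c;V)$, and set $e=-R_u$, $p=R_c$ and $z=R_{cc}$. The ingoing branch of \eqref{eq:eik} is
\begin{equation}
x(e^2+p^2)-2we+\Delta=0,\qquad e=\frac{\Delta+xp^2}{w+D},\qquad
D=w-xe=\sqrt{w^2-x(\Delta+xp^2)} .
\label{eq:in}
\end{equation}
This is an evolution equation in $u$, and it is regular at $\Delta=0$. Its rays follow $L=D\,\partial_u+xp\,\partial_c$. With
\begin{equation}
\mu=r-M-2re=\frac{M(r^2-1)-rx(e^2+p^2)}{w},
\label{eq:mu}
\end{equation}
Appendix~\ref{app:in} gives
\begin{gather}
Le=rm-\mu e,\qquad Lp=c(e^2+p^2)-\mu p,\qquad LR_V=-\mu R_V,\label{eq:inrays}\\
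Lz=-xz^2-(\mu-4cp)z+e^2+2ep^2+4(rp+ce)e_c-xe_c^2,\qquad De_c=\mu p-c(e^2+p^2)+xpz .\label{eq:z}
\end{gather}

Consider a ray with $V>0$. In case B we follow it only until it reaches $r=3$. For $u\le0$ its projection to the $(r,c)$ plane is that of an outgoing Kerr ray, so it comes from $r=\infty$ as $u\to-\infty$, with $e\to1/2$.

{\it First derivatives.} Since $m\ge0$, the first of \eqref{eq:inrays} keeps $e$ positive. We may therefore define
\begin{equation}
h=\frac pe,\qquad \tilde K=x(1+h^2),\qquad \tilde P=w-\tilde Ke .
\end{equation}
They satisfy $\tilde P^2=w^2-\tilde K\Delta$, $\Delta=e(w+\tilde P)$ and $D=\tilde P+xeh^2$, together with
\begin{equation}
Lr=-e\tilde P,\qquad Lh=ce(1+h^2)-\frac{rmh}{e},\qquad L\tilde K=-\frac{2rmxh^2}{e}\le0 .
\label{eq:h}
\end{equation}
In the Kerr region $h=j\ge0$, and $h\to0$ at infinity. Hence $h\ge0$ and $\tilde K\le1$ along the ray.

While $\tilde P>0$ we have $\Delta>0$. In case A the ray then cannot reach $r=1$, where $\Delta<0$. In both cases the ray stays admissible, so $\tilde P^2\ge0.9\,w^2$ and $\tilde P$ cannot reach zero. Thus
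\begin{equation}
D\ge\tilde P\ge0.94\,w,\qquad 0<e\le\frac{\Delta}{1.94\,w}<0.52,\qquad 0\le h\le\frac{1.2}{r}.
\label{eq:inbounds}
\end{equation}
For the last bound, \eqref{eq:h} gives $\arctan h\le\int_r^\infty\dd r/\tilde P\le1.1\arctan\xi$. The ratio $\arctan(1.2\xi)/\arctan\xi$ decreases with $\xi$ and exceeds $1.1$ at $\xi=1$, which proves the claim.

{\it Convexity.} In the Kerr region a leaf has the form $W(R,c)=\text{const}-u$, with $W=2r_*+f$. There
\[
z/e=-(W_{cc}+2pW_{rc}+p^2W_{rr})=1/r+O(r^{-2}),
\]
so $z>0$ on the early part of the ray. At a point where $z=0$, Eq.~\eqref{eq:z} gives
\begin{equation}
\frac{Lz}{e^2}=1+2eh^2+4(rh+c)\eta-x\eta^2,\qquad \eta=\frac{\mu h-ce(1+h^2)}{D}.
\label{eq:conv}
\end{equation}
By \eqref{eq:mu}, $-re^2/w\le\mu\le r$. If $\eta\ge0$, then $\eta\le rh$ and the right-hand side of \eqref{eq:conv} is at least $1$. If $\eta<0$, then \eqref{eq:adm} and \eqref{eq:inbounds} give $e/D\le r^2/(16w)$, and so
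\begin{equation}
|\eta|\le\frac eD\Bigl(1+h^2+\frac{erh}{w}\Bigr)\le\frac1{16}\Bigl(\frac{r^2+1.44}{w}+\frac{0.63\,r^2}{w^2}\Bigr)\le\frac{1.38}{16}<0.1 .
\end{equation}
The right-hand side of \eqref{eq:conv} is then at least $1-4(2.2)(0.1)-0.01>0$. Therefore $z$ can never fall to zero.

The terms of \eqref{eq:z} quadratic in $z$ are non-positive, so $z$ is also bounded above on bounded intervals of $u$. All these bounds are uniform as $V\downarrow0$, and they pass to the rays with $V=0$ by continuous dependence on the data at $u=0$. We conclude that \emph{every ingoing ray with $V\ge0$ stays regular and has no focal point}, for all $u$ in case A and until $r=3$ in case B. Along these rays
\begin{equation}
0\le e<0.52,\qquad \Delta\ge we,\qquad p\ge0,\qquad z\ge0,\qquad R_V>0 .
\label{eq:insummary}
\end{equation}

\subsection{Monotonicity of the mass cannot be dropped}\label{sec:counter}
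On the axis, and for an arbitrary mass function, the ray equations reduce to
\begin{equation}
\frac{\dd r}{\dd u}=-e=-\frac{\Delta}{2w},\qquad w\frac{\dd p}{\dd u}=e^2+p^2-\mu p,\qquad \mu=\frac{M(r^2-1)}{w}.
\end{equation}
The generator of the Kerr horizon starts at $u=0$ with $r=r_0$ and $p=0$.

Let the mass jump at $u=0$ to a large constant $\bar M$, so that $e<0$ for $r_0\le r\le r_0+1$. Then $\dd h/\dd r=-(1+h^2)/w$, and hence $h=-(r-r_0)/(1+rr_0)$. When the ray reaches $r_0+1$ we have $p=|e|/(1+r_0+r_0^2)$, which exceeds $M_0$ if $\bar M$ is large enough. At that moment let the mass return to $M_0$. Afterwards $r$ stays in $[r_0,r_0+1]$ and $w\,\dd p/\dd u\ge p^2-M_0p$, so $p$ diverges at a finite time.

Since $L\theta=-p\sin\theta$, the angular Jacobi field $\zeta$ on the axis and $\psi=p\zeta$ obey the linear system
\begin{equation}
w\zeta'=-\psi,\qquad w\psi'=e^2\zeta-\mu\psi .
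\end{equation}
The divergence of $p$ is a simple zero of $\zeta$, that is, a focal point. The solution $(r,\zeta,\psi)$ depends continuously on $M$ in the $L^1$ norm, for uniformly bounded $M$. The zero therefore survives when the two jumps are smoothed. For the resulting smooth mass function $M\ge M_0>a$, the coordinate \eqref{eq:VKerr} has no smooth null continuation along the whole of this generator. This proves result 5.

\section{Global construction of the null coordinates}\label{sec:global}
The absence of focal points is a statement about neighbouring rays. We must still show that exactly one ray of each congruence passes through each point.

{\it The function $V$.} Consider case A. For fixed $u$ and $V\ge0$, the map from the initial angle to $c$ has positive derivative and fixes $\pm1$. It is thus a diffeomorphism of $[-1,1]$, and $R(u,c;V)$ is smooth on the whole sphere for all $u$. By continuity the same holds for $V>-\epsilon(u)$, with some positive function $\epsilon$.

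We have $R_V>0$. Moreover $R\to\infty$ as $V\to\infty$, because $|\dd r/\dd u|<0.52$ along rays. We can therefore solve $r=R(u,c;V)$ for $V$. With $R_H=R(u,c;0)$, the result is a smooth solution of \eqref{eq:eik} with $V_r>0$ on a neighbourhood of $r\ge R_H$. It is positive on the exterior $\mathcal E=\{r>R_H\}$ and vanishes on $\mathcal H^-=\{r=R_H\}$.

In case B we keep only the rays with $r>3$. Fix $u$ and $V\ge0$. On each interval of initial angles in $[0,1]$ whose rays survive, $c$ is increasing and $r$ is non-decreasing, since $p\ge0$. Such an interval must therefore reach the axis, and the leaf is a single graph in each hemisphere. Likewise $R_V>0$ shows that if $R(u,c;V)$ is defined, it is defined and increasing for all larger $V$. The leaves with $V>0$ thus foliate a connected open set that contains all large $r$. In case B we denote this set, the part $r>3$ of the exterior, by $\mathcal E$. Its boundary lies in $\{V=0\}\cup\{r=3\}$.

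In both cases the closure of $\mathcal E$ consists of admissible points, by \eqref{eq:insummary}.

{\it The function $U$.} The estimates of Sec.~\ref{sec:out} now apply to every outgoing ray until it leaves $\mathcal E$. Such a ray crosses $r=3$ transversally. It also crosses every leaf $V\ge0$ transversally, since
\begin{equation}
X(r-R)=-N,\qquad N\equiv P+xjp-xe\delta>\tfrac89w-0.26>0 .
\label{eq:N}
\end{equation}

Adjoin the boundary $\xi=0$ to $\mathcal E$. Let $\mathcal D$ be the set of $(U,c_\infty,\xi)$ for which the ray stays in $\mathcal E$ on $[0,\xi]$. The endpoint map $\mathcal D\to\mathcal E$ has Jacobian $\Upsilon_U\,\partial c/\partial c_\infty>0$ and respects the faces $\xi=0$ and $c=\pm1$. It is thus a local diffeomorphism.

This map is also proper. If a sequence of endpoints converges in $\mathcal E$, then by \eqref{eq:uU} a subsequence of the parameters converges. The limiting ray lies in the closure of $\mathcal E$. If it touched the boundary, it would cross it transversally, and so would the nearby rays. Hence the limit lies in $\mathcal D$.

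A proper local diffeomorphism into a connected manifold is a covering. This covering has one sheet, because it is the identity at $\xi=0$. Therefore $U$ is a single-valued smooth solution of \eqref{eq:eik} on $\mathcal E$, with $U_u=1/\Upsilon_U>0$.

In case A the Jacobian is still positive where the rays cross $\mathcal H^-$, so $U$ extends smoothly across each point of $\mathcal H^-$. By \eqref{eq:N} these local extensions solve the same non-characteristic Cauchy problem. They therefore agree on a neighbourhood of $\mathcal H^-$.

{\it Uniqueness and dependence on $M$.} The gradient of any smooth solution of \eqref{eq:eik} is transported along its rays. Hence $U$ is the only solution on $\mathcal E$ that is smooth up to $\xi=0$ and equals $u$ there. Similarly $V$ is the only smooth solution on $\mathcal E$ that equals \eqref{eq:VKerr} for $u\le0$.

Both families of rays were followed towards non-decreasing $u$, so the values of $U$ and $V$ at time $u$ depend only on the mass up to that time. In case B, given any time at which $M>1$, we may alter $M$ afterwards so that case A applies. The conclusions of case A therefore hold up to that time.

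{\it The Carter-type functions.} Restoring $a$, the functions of Ref.~\cite{GP} are
\[
K=a^2\sin^2\theta+(U_\theta/U_u)^2,\qquad \tilde K=a^2\sin^2\theta+(V_\theta/V_u)^2 .
\]
The master equations of that paper are the integrability conditions of $\dd U/U_u$ and $\dd V/V_u$. We have thus obtained global smooth solutions of both on $\mathcal E$, with
\begin{equation}
1\le\frac{K}{a^2\sin^2\theta}\le1+\frac{4a^2r^2}{(r^2+a^2)^2},\qquad
1\le\frac{\tilde K}{a^2\sin^2\theta}\le1+\frac{1.44\,a^2}{r^2}.
\end{equation}

\section{The metric in double null coordinates}\label{sec:dn}
We return to $a=1$. The two gradients are
\begin{equation}
\dd U=U_u(\dd u+A\,\dd r+j\,\dd c),\qquad \dd V=V_r(e\,\dd u+\dd r-p\,\dd c).
\end{equation}
By \eqref{eq:outrays} and \eqref{eq:inrays}, the prefactors are integrals along the respective rays,
\begin{equation}
U_u=\exp\Bigl(-\int_r^\infty\frac{\nu}{P}\,\dd r\Bigr),\qquad
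V_r=V_r\big|_{u=0}\exp\Bigl(\int_0^u\frac{\mu}{D}\,\dd u\Bigr).
\label{eq:factors}
\end{equation}
Since $A\le1/2$ and $e<0.52$, the Jacobian
\begin{equation}
J=\frac{\partial(U,V)}{\partial(u,r)}=U_uV_r(1-Ae)
\end{equation}
is finite and positive on $\mathcal E$ and on $\mathcal H^-$.

Along a curve of constant $V$ and $c$ we have $\dd U/\dd u=U_u(1-Ae)>0$. Such a curve is connected, also in case B, because $R$ is non-increasing in $u$. Hence $(U,V,\theta,\varphi)$ is injective. In case A the curve exists for all $u$, and \eqref{eq:uU} shows that $U$ takes every real value on it. The region $r\ge R_H$ is then mapped diffeomorphically onto $\mathbb R\times[0,\infty)\times S^2$, and the chart extends to a neighbourhood. This proves results 2 and 4.

In this chart $g^{UU}=g^{VV}=0$, and polarizing \eqref{eq:eik} gives $g^{UV}=-U_uV_rN/\rho^2$. With $\theta^I=(\theta,\varphi)$ the metric becomes
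\begin{equation}
\dd s^2=-\frac{2\rho^2}{U_uV_rN}\,\dd U\,\dd V+\gamma_{IJ}\,\sigma^I\sigma^J,\qquad
\sigma^I=\dd\theta^I-\frac{g^{IV}\dd U+g^{IU}\dd V}{g^{UV}},
\label{eq:dn}
\end{equation}
where $\gamma_{IJ}$ is the Riemannian metric induced on the surfaces of constant $U$ and $V$. Its determinant is $-\rho^4\sin^2\theta/J^2$. The metric is therefore smooth and nondegenerate at $V=0$, and no further rescaling is needed there.

\subsection{The past horizon}\label{sec:past}
We now restrict to case A. Every point of $\mathcal E$ lies on an ingoing ray that comes from past null infinity. Conversely, $\dd V$ is null and $V_r>0$, so $V$ cannot decrease along a future-directed causal curve. No such curve can pass from $\mathcal E$ to $V\le0$. Thus $\mathcal H^-$ is the past event horizon.

On its generators $e=0$ for $u\le0$. The equation $Le=rm-\mu e$ then gives $e>0$ as soon as $M(u)<M_0$, and \eqref{eq:insummary} gives $\Delta>0$ from then on. This proves result 1.

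The horizon can be located by two ordinary differential equations. By \eqref{eq:in}, its polar and equatorial radii obey
\begin{equation}
R_{\rm pol}'=-\frac{\Delta}{2w},\qquad R_{\rm eq}'=-\frac{\Delta}{w+\sqrt{w^2-\Delta}},\qquad R_{\rm pol}(0)=R_{\rm eq}(0)=r_0 .
\end{equation}
Since $R_H$ is even and convex in $c$,
\begin{equation}
R_{\rm eq}\le R_H\le R_{\rm eq}+(R_{\rm pol}-R_{\rm eq})\,|\cos\theta| .
\end{equation}

These facts explain why the extension of Ref.~\cite{GP} is only approximate. The advanced time $\mathcal V=\kappa_0^{-1}\ln V$ diverges like $\kappa_0^{-1}\ln(r-R_H)$. The divergence is located on $\mathcal H^-$ rather than on $\Delta=0$, and its coefficient is constant. The time dependence of the redshift is carried instead by the rate $\mu/D$ in \eqref{eq:factors}, which equals $\kappa_0$ on the horizon for constant mass. A rescaling $\exp[\kappa(u)\mathcal V]$ with variable $\kappa$ does not preserve the null condition. On the axis, for example, the squared norm of $\dd(\kappa\mathcal V)$ is $-2\kappa\kappa'\mathcal V\mathcal V_r$.

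\subsection{Kruskal-type extension across the future horizon}\label{sec:future}
Suppose that $M=M_1$ for $u\ge u_1$, with $1<M_1<M_0$. Let $r_1$, $\kappa_1$, $f_1$ and $r_*$ now refer to the Kerr metric of mass $M_1$. In the coordinates
\begin{equation}
v=u+2r_*,\qquad \hat\varphi=\varphi+2\int\frac{\dd r}{\Delta}
\end{equation}
the region $u\ge u_1$ takes the ingoing Kerr form. It extends smoothly across the future horizon $\mathcal H^+=\{r=r_1\}$. Since $r>r_1$ on the closure of $\mathcal E$ at finite $u$, we can switch off the shift of $\varphi$ smoothly between $u_1+1$ and $u_1$. This defines $\hat\varphi$ globally.

By \eqref{eq:uU}, the outgoing rays with $U\ge u_1$ lie entirely in $u\ge u_1$. On them $U=v-2r_*-f_1$, and
\begin{equation}
\hat U=-\exp(-\kappa_1U)
\end{equation}
is $r_1-r$ times a smooth positive function. Hence $\hat U$ extends across $\mathcal H^+$, where $\hat U_r<0$ and $\hat U_v=0$.

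The function $V$ is not the stationary advanced coordinate of the final black hole, so we must exclude focusing exactly on $\mathcal H^+$. For $V\ge0$ and $u\ge u_1$ we have $e=\Delta/(w+\tilde P)>0$, and $R$ decreases to $r_1$. The leaf is then a graph $v=\Psi(r,c;V)$. The function $-\Psi$ solves \eqref{eq:out} with constant mass, with $j=h$ and $P=\tilde P$. By \eqref{eq:inbounds} its rays are regular up to and across $r_1$. Equation \eqref{eq:n} with $m=0$ bounds $n=\Psi_{cc}$ from above.

For the lower bound we differentiate $\Psi(R,c)-2r_*(R)=u$ twice in $c$, which gives
\begin{equation}
\frac ze=n+2ehA_c+e^2h^2\Bigl[A_r-2\,\partial_r\Bigl(\frac w\Delta\Bigr)\Bigr].
\end{equation}
By \eqref{eq:Aders} below, $A_c$ and $A_r$ are affine in $n$ with bounded coefficients. Since $e=O(\Delta)$, we obtain $0\le z/e=[1+O(\Delta)]\,n+O(1)$. Thus $n$ is bounded below as $r\to r_1$, and there is no focal point on $\mathcal H^+$.

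Finally, $\Psi_V=R_V/e>0$ at $u=u_1$, and $\Psi_V$ is constant along the rays by the last of \eqref{eq:outrays}. The leaves therefore meet $\mathcal H^+$ in disjoint smooth spheres, and $V$ extends smoothly across it with $V_v>0$. By continuity this includes slightly negative $V$. The Jacobian $\partial(\hat U,V)/\partial(v,r)=-\hat U_rV_v$ does not vanish on $\mathcal H^+$.

It follows that $(\hat U,V,\theta,\hat\varphi)$ is a smooth double null chart on a neighbourhood of the closed quadrant $\hat U\le0\le V$, including the sphere $\hat U=V=0$. This proves result 3. The remaining case $M_1=M_0$ is the Kerr spacetime \cite{PI}.

\section{Conclusion and discussion}\label{sec:concl}
We have shown that a monotone loss of mass cannot produce caustics in either of the two asymptotically spherical null congruences of a subextremal Kerr--Vaidya exterior. The coordinates computed in Ref.~\cite{GP} therefore exist globally, and they admit a Kruskal-type extension that involves no adiabatic approximation. None of the barriers used in the proof depends on the size of $M'$ or $M''$.

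Time reversal gives the same results for the ingoing metric with a non-decreasing mass $M(v)>a$ that is constant at late times. Its entire event horizon is a smooth null hypersurface, and no new generators enter it. For this family of metrics, the result removes the smallness and late-time restrictions of Refs.~\cite{ChK,Hintz}.

Several questions remain open. We have covered only a neighbourhood of the horizons in the interior, and the radius $3a$ in case B has not been optimized. The extension across $\mathcal H^+$ assumes that the mass loss stops at a finite time. The opposite monotonicity, which describes an evaporating black hole in the ingoing metric, is not covered by our estimates, and the example of Sec.~\ref{sec:counter} does not decide it. It would also be interesting to know whether the convexity survives a variable $a(u)$.

\appendix
\section{Equations along the outgoing rays}\label{app:out}
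In \eqref{eq:out} the mass is evaluated at $u=\Upsilon$, and $\partial_u\Delta=2rm$. Differentiating with respect to $c$, $r$ and $U$ gives
\begin{equation}
PA_c=xjn-c(1+t)-\nu j,\qquad PA_r=xjA_c-2rA+(r-M)A^2-\nu A,\qquad PA_U=xjj_U+\nu\Upsilon_U,
\label{eq:Aders}
\end{equation}
where we used $j_r=A_c$. These are the equations for $Xj$, $XA$ and $X\Upsilon_U$ in \eqref{eq:outrays}. Also $Xu=PA-xt=x-wA$. We then differentiate the first of \eqref{eq:Aders} in $c$, using
\begin{equation}
Xn=-PA_{cc}+xjn_c,\qquad P_c=2rmjA-\Delta A_c,\qquad \nu_c=-rm'jA^2+2rmAA_c .
\end{equation}
The result is \eqref{eq:n}.

To derive \eqref{eq:y} we may assume $xj\ne0$, the other cases following by continuity. From $x\delta=x-wA$ we find
\begin{equation}
X(x\delta)=-2cxj-2r\Delta A^2+w(r-M)A^2-wA\nu .
\end{equation}
Since $q=rmA^2t/(x\delta)$ and $Xm=m'x\delta$,
\begin{equation}
Xq=rm'A^2t+q\Bigl[Z+4\nu+\frac{wA\nu}{x\delta}\Bigr],
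\end{equation}
where
\begin{equation}
Z=-\frac Pr+4r-2(r-M)A+\frac{2c(1+t)}{j}+\frac{2cj}{\delta}+\frac{2r\Delta A^2-w(r-M)A^2}{x\delta}.
\end{equation}
Adding \eqref{eq:n} cancels the terms in $m'$. We next substitute $n=y-q$. By $PA=x(\delta+t)$, this turns the first of \eqref{eq:Aders} into $A_c=B/P-qA/j$.

The terms free of $m$ give $F$. The terms quadratic in $m$ are
\begin{equation}
-xq^2-\frac{\Delta A^2q^2}{t}-\nu q-4\nu q+4\nu q+\frac{wA\nu q}{x\delta}
=\frac{\nu q}{x\delta}\,\bigl[PA-x(\delta+t)\bigr]=0 .
\end{equation}
Using $\nu=qx\delta/t$, the terms linear in $m$ are $q\Theta$, with
\begin{equation}
\Theta=-4cj+xy\Bigl(2+\frac\delta t\Bigr)+\Bigl(\frac{2\Delta A}{P}+\frac{4\delta}{\delta+t}\Bigr)\frac Bj+Z .
\end{equation}
Because $\Delta A/P=\omega-1$, the coefficient of $B/j$ equals $2(1-t)/(\delta+t)$. We insert $B$ and collect terms with the help of \eqref{eq:ids}. The terms in $y$ give the first term of \eqref{eq:Theta}. The terms with a factor $c$ give
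\begin{equation}
\frac{2c}{j}\Bigl[\frac t\delta+(1-t)\Bigl(1-\frac{1+t}{\delta+t}\Bigr)\Bigr]=\frac{2cj}{\delta}-2(1-t)\,\omega\,\frac cj .
\end{equation}
The remaining terms are $-P/r+2r(1-t)/\delta-(r-M)A(1+\delta)/\delta$. Since $A/\delta=x/G$, this is \eqref{eq:Theta}.

\section{The barrier inequalities}\label{app:ineq}
We prove \eqref{eq:key}. Throughout, $y=y_0=r/w\le1/2$ and the point is admissible.

{\it The term $F$.} We have $Xy_0=P(r^2-1)/w^2\le1-2/w$ and $xy_0^2\le x/w$. The quantity $B$ is a difference of two non-negative numbers, and $t<1$, so
\[
B^2\le t/4+c^2(1+t)^2\le c^2+4t .
\]
By \eqref{eq:adm} and $\omega^2\le5/4$, the ratio $\Delta/P^2$ is at most $5/(4w)$ and also at most $1/8$. Therefore
\begin{equation}
F-Xy_0\ge\frac{1+c^2}{w}+t-\frac{5c^2}{4w}-\frac t2>0 .
\end{equation}

{\it The term $\Theta$.} On the equator $q\Theta=\nu y_0\ge0$. Elsewhere $j>0$, and \eqref{eq:jlow} gives $c/j\le r+x/r\le r+2xy_0$. Together with $r\ge2xy_0$, this yields
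\begin{equation}
-2(1-t)\,\omega\,\frac cj\ge-2r\omega-4xy_0\,\omega\,(1-2t).
\end{equation}
From \eqref{eq:ids}, \eqref{eq:outbounds}, \eqref{eq:adm} and $G\ge G_0$ we also have
\begin{equation}
\frac\delta t\ge\delta,\qquad
\frac{\delta}{\delta+t}=1-\frac{t(1+\omega)}{1+t}\ge1-2\omega t,\qquad
\frac{2r(1-t)}{\delta}\ge4r,\qquad
\frac{r-M}{G}\le\frac32y_0 .
\end{equation}
We insert these bounds in \eqref{eq:Theta} and discard $2cj/\delta\ge0$. The terms in $\omega t$ cancel, leaving
\begin{equation}
\Theta\ge2r\Bigl[2-\omega-\frac{P}{2r^2}\Bigr]+xy_0\Bigl[\frac52-2\omega-\frac\delta2\Bigr].
\end{equation}
The second bracket is positive, because $\omega<9/8$ and $\delta\le1/2$.

For the first bracket put $s=(r^2-1)/w\in(0,1)$. By \eqref{eq:adm}, $\omega^{-2}=1-x\Delta(1+t)/w^2\ge1-s^2/2$. Hence
\begin{equation}
\omega\le1+\frac{s^2}{2}\le1+\frac s2,\qquad \frac{P}{2r^2}\le\frac{w}{2r^2}=\frac1{1+s}\le1-\frac s2 .
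\end{equation}
The first bracket is thus non-negative, and $\Theta\ge0$. Since $q\ge0$, this completes the proof.

\section{Equations along the ingoing rays}\label{app:in}
At fixed $u$, $c$, $e$ and $p$, the $r$-derivative of the left-hand side of \eqref{eq:in} is $2\mu$. Its $e$-derivative is $-2D$. Differentiating \eqref{eq:in} with respect to $u$, $c$ and $V$ therefore gives
\begin{equation}
De_u=rm-\mu e+xpp_u,\qquad De_c=\mu p-c(e^2+p^2)+xpz,\qquad De_V=\mu R_V+xpp_V .
\label{eq:eders}
\end{equation}
With $p_u=-e_c$, $e_V=-\partial_uR_V$ and $p_V=\partial_cR_V$, these are \eqref{eq:inrays}. The second form of $\mu$ in \eqref{eq:mu} follows from $w(1-2e)=2Mr-x(e^2+p^2)$, which is a rearrangement of \eqref{eq:in}.

Finally we differentiate the second of \eqref{eq:eders} in $c$, using
\begin{equation}
D_c=2(rp+ce)-xe_c,\qquad \mu_c=p(1-2e)-2re_c,\qquad e_{cc}=-z_u .
\end{equation}
This gives
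\begin{equation}
2(rp+ce)e_c-xe_c^2-Dz_u=(\mu-4cp)z+xz^2+xpz_c-e^2-2ep^2-2(rp+ce)e_c,
\end{equation}
which is \eqref{eq:z}.

\end{document}
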